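\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Xs}{X_{\mathrm s}}
\newcommand{\Xu}{X_{\mathrm u}}
\newcommand{\Vs}{\mathcal{V}_{\mathrm s}}
\newcommand{\Vu}{\mathcal{V}_{\mathrm u}}
\newcommand{\cs}{c_{\mathrm s}}
\newcommand{\cu}{c_{\mathrm u}}

\title{A short proof of the Chen--Jendrej criterion for exponential dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

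\begin{document}

\begin{abstract}
We give a short proof of the Lyapunov-type criterion of Chen and Jendrej for exponential
dichotomies of non-invertible linear systems in a Banach space.
The growth and decay estimates come from one maximum principle, valid for forward and backward
systems in both discrete and continuous time.
For forward systems, the splitting then follows by solving $K$ linear equations in $K+1$ unknowns.
Our assumptions are slightly weaker than the original ones.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Exponential dichotomies}
Let $B_0,B_1,\ldots$ be bounded linear operators on a real Banach space $X$, and let
\begin{equation}
\label{eq:intro}
v_{n+1}=B_nv_n,\qquad n\geq 0.
\end{equation}
Roughly speaking, \eqref{eq:intro} has an \emph{exponential dichotomy} with values $a<b$ if each
solution splits, with uniform bounds, into a part which grows at most like $a^n$ and a part which
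grows at least like $b^n$. For a constant matrix this can be read off from the eigenvalues.
For variable matrices it cannot: if
\[
B_{2m}=\begin{pmatrix}0&2\\0&0\end{pmatrix},\qquad
B_{2m+1}=\begin{pmatrix}0&0\\2&0\end{pmatrix},
\]
then every $B_n$ is nilpotent, yet $v_0=(0,1)$ gives $\|v_n\|=2^n$.

Lyapunov functionals are a classical substitute for the spectrum. We refer to
Coppel~\cite{Coppel} and Muldowney~\cite{Muldowney} for ordinary differential equations, and to
Barreira, Dragi\v{c}evi\'c and Valls~\cite{BDV} for Hilbert spaces.
Chen and Jendrej~\cite{CJ} found a criterion which works in any Banach space and needs neither
invertibility nor a uniform bound on the operators. It involves two functionals, one of which
depends essentially on finitely many coordinates. They applied it to heat and Klein--Gordon
equations with time-dependent potentials.

Among later works, Anikushin~\cite{Anikushin} constructs invariant foliations from quadratic
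functionals, under a compactness assumption. Dragi\v{c}evi\'c~\cite{Dragicevic} treats
non-invertible families by means of expansiveness and noncriticality, notions studied in finite
dimension by Palmer~\cite{Palmer}. His result on the positive half-line assumes that the stable
spaces have finite codimension, which for us is the main thing to prove.

The aim of this note is to simplify the proof in \cite{CJ}, the only proof of the criterion known
to us. There the stable space is defined as an infinite intersection of transported cones.
One shows that this set is linear and independent of the aperture of the cones, and then that it is
large enough, by estimating the diameters of a nested family of closed sets.
We start instead from the slowly growing solutions, which form a linear space from the outset,
and we count dimensions.

\subsection{Statement of the results}
The set of times $\bT$ is either $\{0,1,2,\ldots\}$ or $[0,\infty)$, and all time intervals are
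taken in $\bT$. A \emph{forward system} is a family $T(\tau,t)\in\scrL(X)$, $t\leq\tau$, with
$T(t,t)=\Id$ and $T(\tau,r)T(r,t)=T(\tau,t)$. For \eqref{eq:intro} we have
$T(m,n)=B_{m-1}\cdots B_n$. A \emph{backward system} is a family $S(t,\tau)\in\scrL(X)$,
$t\leq\tau$, with $S(t,t)=\Id$ and $S(t,r)S(r,\tau)=S(t,\tau)$.
A \emph{solution} on an interval $J$ is a family $(v_t)_{t\in J}$ such that, for all $t\leq\tau$ in $J$,
\[
v_\tau=T(\tau,t)v_t,\qquad\text{respectively}\qquad v_t=S(t,\tau)v_\tau .
\]

\begin{definition}
\label{def:dich}
Let $0<a<b$. A forward system has an \emph{exponential dichotomy with values $a$ and $b$} if there
are decompositions $X=\Xs(t)\oplus\Xu(t)$ and a constant $C$ such that, for all $t\leq\tau$:
\begin{enumerate}
\item[(1)] the associated projections have norm at most $C$ and commute with the evolution
(that is, the evolution maps $\Xs$ into $\Xs$ and $\Xu$ into $\Xu$),
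\item[(2)] $\|T(\tau,t)v\|\leq Ca^{\tau-t}\|v\|$ for $v\in\Xs(t)$,
\item[(3)] $T(\tau,t):\Xu(t)\to\Xu(\tau)$ has an inverse, of norm at most $Cb^{t-\tau}$.
\end{enumerate}
For a backward system, (2) and (3) are replaced by:
\begin{enumerate}
\item[($2'$)] $S(t,\tau):\Xs(\tau)\to\Xs(t)$ has an inverse, of norm at most $Ca^{\tau-t}$,
\item[($3'$)] $\|S(t,\tau)v\|\leq Cb^{t-\tau}\|v\|$ for $v\in\Xu(\tau)$.
\end{enumerate}
\end{definition}

Let $I_t^-,I_t^+:X\to[0,\infty)$ be functionals such that, for some $c_1>0$,
\begin{equation}
\label{eq:norm}
c_1\|v\|\leq I_t^-(v)+I_t^+(v)\leq c_1^{-1}\|v\|\qquad\text{for all }t\in\bT,\ v\in X.
\end{equation}
In continuous time we suppose throughout, as in \cite{CJ}, that solutions are continuous and that
$I_t^\pm(v)$ is continuous in $(t,v)$. For $c>0$ we have the cones
\[
\Vs(c,t):=\{v: I_t^+(v)\leq cI_t^-(v)\},\qquad
\Vu(c,t):=\{v: I_t^+(v)\geq cI_t^-(v)\}.
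\]
By \eqref{eq:norm},
\begin{equation}
\label{eq:disjoint}
\Vs(c,t)\cap\Vu(c',t)=\{0\}\qquad\text{if }c<c'.
\end{equation}
The dynamical assumption is that there are $0<\cs<\cu$ and $0<a<b$ such that, whenever $t<\tau$,
every solution on $[t,\tau]$ satisfies
\begin{align}
I_\tau^-(v_\tau)&\leq a^{\tau-t}I_t^-(v_t)
&&\text{if }v_r\in\Vs(\cu,r)\text{ for all }r\in(t,\tau],\label{eq:Im}\\
I_\tau^+(v_\tau)&\geq b^{\tau-t}I_t^+(v_t)
&&\text{if }v_r\in\Vu(\cs,r)\text{ for all }r\in[t,\tau).\label{eq:Ip}
\end{align}
In discrete time it is enough to check this for $\tau=t+1$. In continuous time nothing changes if
the half-open intervals are replaced by $[t,\tau]$.

In both theorems below, $K\geq0$ is an integer, $c_2>0$, $\alpha_t\in\scrL(X,\bR^K)$ for
$t\in\bT$, and $|\cdot|$ is the maximum norm on $\bR^K$.

\begin{mainthm}
\label{thm:forward}
Let a forward system satisfy \eqref{eq:norm}, \eqref{eq:Im} and \eqref{eq:Ip}. Suppose that
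\begin{equation}
\label{eq:forward}
c_2|\alpha_tv|\leq I_t^+(v)\leq c_2^{-1}|\alpha_tv|\quad\text{for all }t,v,
\qquad\quad \frac{\cs}{1+\cs}<(c_1c_2)^2\frac{\cu}{1+\cu},
\end{equation}
and that $\Vu(\cu,0)$ contains a subspace $E$ of dimension $K$.
Then there is an exponential dichotomy with values $a$ and $b$, in which
$\Xs(t)\subset\Vs(\cs,t)$ and $\operatorname{codim}\Xs(t)=K$ for all $t$.
\end{mainthm}

\begin{mainthm}
\label{thm:backward}
Let a backward system satisfy \eqref{eq:norm}, \eqref{eq:Im} and \eqref{eq:Ip}. Suppose that
\begin{equation}
\label{eq:backward}
c_2|\alpha_tv|\leq I_t^-(v)\leq c_2^{-1}|\alpha_tv|\quad\text{for all }t,v,
\qquad\quad \frac{1}{1+\cu}<(c_1c_2)^2\frac{1}{1+\cs},
\end{equation}
and that, for some $c_*\in[\cs,\cu)$ and every integer $N\geq0$, the cone $\Vs(c_*,N)$ contains a
subspace $E_N$ of dimension $K$.
Then there is an exponential dichotomy with values $a$ and $b$, in which
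$\Xs(t)\subset\Vs(\cs,t)$ and $\dim\Xs(t)=K$ for all $t$.
\end{mainthm}

\begin{remark}
Theorem~\ref{thm:forward} contains Theorems~1 and~4 of \cite{CJ} (we use the numbering of the arXiv
version). In the notation used there, $(\cs,\cu)=(c_4,c_3)$, and
$(a,b)=(\mathrm e^\lambda,\mathrm e^\mu)$ in continuous time. The condition
$c_4<\frac13(c_1c_2)^2\frac{c_3}{1+c_3}$ of \cite{CJ} implies the last inequality in \eqref{eq:forward}.

Likewise, Theorem~\ref{thm:backward} with $(\cs,\cu)=(c_3,c_4)$ and $c_*=c_3$ contains Theorems~2
and~3 of \cite{CJ}, where $c_4>3(c_1c_2)^{-2}(1+c_3)$ is assumed. The latter theorem is printed with
$c_*=c_4$. This is evidently a misprint for $c_3$: Section~\ref{ssec:endpoint} shows that it fails
for $c_*=c_4$, and we prove it for every smaller value.

The inequality $\cs<\cu$ is no extra restriction. If $K\geq1$, then testing the two-sided bounds on
a non-zero vector of $E$ or $E_0$ gives $c_1,c_2\leq1$, so it follows from the conditions just
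quoted. If $K=0$, then the cones do not depend on $c$, and we may decrease $\cs$.
\end{remark}

\begin{remark}
The functionals need not be homogeneous, and in discrete time they need not be continuous.
Theorem~\ref{thm:forward} does not use completeness of $X$.
\end{remark}

\subsection{The method and its sources}
For $a<\rho<b$ and $\cs<c<\cu$, the quantity $\rho^{-t}\max(I_t^+,cI_t^-)$ cannot attain its
maximum at an interior time along a non-zero solution. This gives at once the invariance of both
cones and both exponential rates. It replaces Lemmas~2.1, 2.6 and~2.12 of \cite{CJ}, including the
exit-time arguments. Since we never intersect cones, their Lemmas~2.2 and~2.7 and Corollaries~2.4
and~2.8 reduce to the short Corollary~\ref{cor:stable} below. The nested sets, their closures and
the accompanying approximation arguments disappear. In Theorem~\ref{thm:forward} no estimate of
diameters or of convergence is needed at all.

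Several ideas are borrowed. Excluding interior maxima of a maximum norm, and finding stable
solutions as limits of solutions with a condition at a distant time, are classical devices for
diagonally dominant ordinary differential equations; see Lazer~\cite{Lazer} and
Coppel~\cite[Lecture~6]{Coppel}. Describing the stable space by growth is standard; see for example
\cite{BFP}. From \cite{CJ} we keep the choice of the unstable spaces and the estimate in
Lemma~\ref{lem:angle}. The factor $(a/b)^N$ in the backward case also appears in their estimate of
diameters. No result from these works is used without proof.

\section{Construction of the dichotomies}
\subsection{A maximum principle}
In this subsection the system is either forward or backward, and we assume only \eqref{eq:norm},
\eqref{eq:Im} and \eqref{eq:Ip}. Put $C_0:=c_1^{-2}(1+\cu)(1+1/\cs)$.

\begin{lemma}
\label{lem:max}
Let $v$ be a solution on $[t,\tau]$.
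\begin{enumerate}[(a)]
\item If $c\in(\cs,\cu]$ and $v_t\in\Vu(c,t)$, then $v_\tau\in\Vu(c,\tau)$ and
$\|v_t\|\leq C_0b^{t-\tau}\|v_\tau\|$.
\item If $c\in[\cs,\cu)$ and $v_\tau\in\Vs(c,\tau)$, then $v_t\in\Vs(c,t)$ and
$\|v_\tau\|\leq C_0a^{\tau-t}\|v_t\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t<\tau$ and $v\not\equiv0$. We may also assume $\cs<c<\cu$, since the endpoint
cases follow by letting $c\uparrow\cu$ in (a) and $c\downarrow\cs$ in (b). Fix $\rho\in(a,b)$, set
\[
P(r):=\rho^{-r}I_r^+(v_r),\qquad Q(r):=c\rho^{-r}I_r^-(v_r),\qquad F:=\max(P,Q),
\]
and let $M>0$ be the maximum of $F$ on $[t,\tau]$. By \eqref{eq:norm},
\begin{equation}
\label{eq:F}
\frac{c_1}{1+1/\cs}\|v_r\|\leq\rho^rF(r)\leq\frac{1+\cu}{c_1}\|v_r\|.
\end{equation}

We claim that \emph{$P$ can equal $M$ only at $\tau$, and $Q$ can equal $M$ only at $t$.}
Suppose $P(r)=M$ with $r<\tau$. Then $I_r^+(v_r)>\cs I_r^-(v_r)$, so \eqref{eq:Ip} applies on
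$[r,r']$ for some $r'\in(r,\tau]$: take $r'=r+1$ in discrete time, and $r'$ close to $r$ in
continuous time. It gives $P(r')\geq(b/\rho)^{r'-r}M>M$, which is impossible.
Suppose $Q(r)=M$ with $r>t$. Then $I_r^+(v_r)<\cu I_r^-(v_r)$, so \eqref{eq:Im} applies on $[r',r]$
for some $r'\in[t,r)$. It gives $Q(r')\geq(\rho/a)^{r-r'}M>M$, and the claim is proved.

In case (a) we have $Q(t)\leq P(t)<M$, so the claim forces $M=P(\tau)$. Hence $Q(\tau)\leq P(\tau)$,
which means $v_\tau\in\Vu(c,\tau)$, and $F(t)\leq F(\tau)$. Now use \eqref{eq:F} and let $\rho\uparrow b$.

In case (b) we have $P(\tau)\leq Q(\tau)<M$, so $M=Q(t)$. Hence $v_t\in\Vs(c,t)$ and
$F(\tau)\leq F(t)$. Use \eqref{eq:F} and let $\rho\downarrow a$.
\end{proof}

Call a solution on $[t,\infty)$ \emph{stable} if $b^{-\tau}\|v_\tau\|\to0$ as $\tau\to\infty$, and define
\[
\Xs(t):=\{v_t: v\text{ is a stable solution on }[t,\infty)\}.
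\]
This is a linear space, and a stable solution satisfies $v_\tau\in\Xs(\tau)$ for all $\tau\geq t$.

\begin{corollary}
\label{cor:stable}
For all $t$ we have $\Xs(t)\subset\Vs(\cs,t)$, and every stable solution on $[t,\infty)$ satisfies
$\|v_\tau\|\leq C_0a^{\tau-t}\|v_t\|$ for $\tau\geq t$.
\end{corollary}

\begin{proof}
If $v$ is stable and $v_t\notin\Vs(\cs,t)$, then $0\neq v_t\in\Vu(c,t)$ for some $c\in(\cs,\cu]$.
Lemma~\ref{lem:max}(a) gives $\|v_t\|\leq C_0b^{t-\tau}\|v_\tau\|\to0$, a contradiction.
The inclusion at time $\tau$ and Lemma~\ref{lem:max}(b) now give the bound.
\end{proof}

\subsection{The angle between the cones}
The inequalities between the constants in \eqref{eq:forward} and \eqref{eq:backward} serve only to
bound the projections, through the following fact.

\begin{lemma}
\label{lem:angle}
Assume \eqref{eq:norm}, and either \eqref{eq:forward} or \eqref{eq:backward}.
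There is $C_1$ such that $\|v\|+\|w\|\leq C_1\|v+w\|$ for all $t$, all $v\in\Vs(\cs,t)$ and all
$w\in\Vu(\cu,t)$.
\end{lemma}

\begin{proof}
Under \eqref{eq:forward}, put $I:=I_t^+$, $(y,z):=(w,v)$ and
$(p,q):=\big(\frac{\cu}{1+\cu},\frac{\cs}{1+\cs}\big)$.
Under \eqref{eq:backward}, put $I:=I_t^-$, $(y,z):=(v,w)$ and
$(p,q):=\big(\frac1{1+\cs},\frac1{1+\cu}\big)$.
In both cases $\delta:=(c_1c_2)^2p-q>0$, and the definition of the cones and \eqref{eq:norm} give
$I(y)\geq c_1p\|y\|$ and $c_1I(z)\leq q\|z\|$.
The seminorm $\ell(x):=c_1c_2|\alpha_tx|$ satisfies $c_1c_2^2I(x)\leq\ell(x)\leq c_1I(x)\leq\|x\|$.
Since $q<1$, we get
\[
(c_1c_2)^2p\|y\|\leq\ell(y)\leq\ell(y+z)+\ell(z)\leq\|y+z\|+q\|z\|\leq2\|y+z\|+q\|y\|.
\]
Thus $\|y\|\leq\frac2\delta\|y+z\|$, and we can take $C_1=1+\frac4\delta$.
\end{proof}

\subsection{Forward dynamical systems}
\begin{proof}[Proof of Theorem~\ref{thm:forward}]
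Let $\Xu(t):=T(t,0)E$, so that $T(\tau,t)\Xu(t)=\Xu(\tau)$. By Lemma~\ref{lem:max}(a),
$\Xu(t)\subset\Vu(\cu,t)$ and $\|w\|\leq C_0b^{t-\tau}\|T(\tau,t)w\|$ for $w\in\Xu(t)$.
This proves (3) in Definition~\ref{def:dich} and shows that $\dim\Xu(t)=K$.
We also have $T(\tau,t)\Xs(t)\subset\Xs(\tau)$, and Corollary~\ref{cor:stable} gives (2) and
$\Xs(t)\subset\Vs(\cs,t)$. By \eqref{eq:disjoint}, $\Xs(t)\cap\Xu(t)=\{0\}$.
It remains to show that $X=\Xs(t)+\Xu(t)$, for then (1) follows from Lemma~\ref{lem:angle}.

Let $x\notin\Xu(t)$. The space $Y:=\Xu(t)\oplus\bR x$ has dimension $K+1$, so for each integer
$N\geq t$ it contains a unit vector $z^N$ solving the $K$ equations
\[
\alpha_NT(N,t)z^N=0.
\]
Then $I_N^+$ vanishes at $T(N,t)z^N$, so this vector lies in $\Vs(\cs,N)$.
Lemma~\ref{lem:max}(b), applied first on $[\tau,N]$ and then on $[t,\tau]$, yields
\[
\|T(\tau,t)z^N\|\leq C_0a^{\tau-t}\qquad\text{for }t\leq\tau\leq N.
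\]
A subsequence of $(z^N)$ converges to a unit vector $z\in Y$, which obeys this bound for all
$\tau\geq t$. Thus $z\in\Xs(t)$, and consequently $z\notin\Xu(t)$.
Therefore $x\in Y=\bR z\oplus\Xu(t)\subset\Xs(t)+\Xu(t)$.
\end{proof}

\subsection{Backward dynamical systems}
Here a vector need not be the initial value of any solution on $[t,\infty)$. We therefore construct
whole solutions, and completeness takes the place of compactness.

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
Let $\Xu(t):=\ker(\alpha_0S(0,t))$, so that $S(t,\tau)\Xu(\tau)\subset\Xu(t)$.
Since $I_0^-$ vanishes on $\ker\alpha_0$, Lemma~\ref{lem:max}(a) gives $\Xu(t)\subset\Vu(\cu,t)$,
and then ($3'$) with constant $C_0$.
Stable solutions can be restricted to later times and extended to earlier times, so
$S(t,\tau)\Xs(\tau)=\Xs(t)$. Corollary~\ref{cor:stable} gives ($2'$) and $\Xs(t)\subset\Vs(\cs,t)$.
By \eqref{eq:disjoint} and Lemma~\ref{lem:angle}, it remains to show that $X=\Xs(t)+\Xu(t)$ and that
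$\Xu(t)$ has codimension $K$. We claim that
\begin{equation}
\label{eq:claim}
\text{for every $\xi\in\bR^K$ there is a stable solution $v$ on $[0,\infty)$ with $\alpha_0v_0=\xi$.}
\end{equation}
This suffices. Indeed, $\alpha_0S(0,t)v_t=\xi$, so $\alpha_0S(0,t)$ is onto $\bR^K$; and for
$x\in X$ the choice $\xi:=\alpha_0S(0,t)x$ gives $x-v_t\in\Xu(t)$.

By \eqref{eq:disjoint}, $E_N\cap\Xu(N)=\{0\}$. Hence $\alpha_0S(0,N):E_N\to\bR^K$ is injective, and
so bijective. Let $v^N$ be the solution on $[0,N]$ with $v^N_N\in E_N$ and $\alpha_0v^N_0=\xi$.
By Lemma~\ref{lem:max}(b), $v^N_\tau\in\Vs(c_*,\tau)$ for all $\tau\in[0,N]$. In particular
$c_1\|v_0^N\|\leq(1+c_*)I_0^-(v_0^N)\leq(1+c_*)|\xi|/c_2$, and the same lemma gives
\begin{equation}
\label{eq:vN}
\|v^N_\tau\|\leq Ra^\tau\quad\text{for }\tau\in[0,N],\qquad R:=\frac{C_0(1+c_*)}{c_1c_2}|\xi|.
\end{equation}
If $\tau\leq N\leq N'$, then $v^N_N-v^{N'}_N\in\Xu(N)$, so ($3'$) and \eqref{eq:vN} imply
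\[
\|v^N_\tau-v^{N'}_\tau\|\leq C_0b^{\tau-N}\|v^N_N-v^{N'}_N\|\leq2C_0R\,b^\tau(a/b)^N.
\]
Thus $v_\tau:=\lim_{N\to\infty}v^N_\tau$ exists for each $\tau$. As $S(t,\tau)$ and $\alpha_0$ are
bounded, $v$ is a solution with $\alpha_0v_0=\xi$. It is stable by \eqref{eq:vN}, which proves
\eqref{eq:claim}.
\end{proof}

\section{Two simple examples}
We end by showing that two of our strict inequalities cannot be relaxed to equalities.

\subsection{The case $c_*=\cu$}
\label{ssec:endpoint}
Let $X$ be the Euclidean plane, $\bT=[0,\infty)$, $S(t,\tau)=\Id$, $K=1$ and
\[
e_t:=(\cos t,\sin t),\qquad \alpha_tv:=\tfrac1{25}\langle e_t,v\rangle,\qquad
I_t^-(v):=|\alpha_tv|,\qquad I_t^+(v):=\|v\|.
\]
Take $c_1=a=\frac12$, $c_2=\cs=b=1$ and $\cu=25$. Then \eqref{eq:norm} and \eqref{eq:backward}
hold, and even $\cu>3(c_1c_2)^{-2}(1+\cs)$. Solutions are constant, so \eqref{eq:Ip} holds.
The cone $\Vs(\cu,t)$ is the rotating line $\bR e_t$. Only the zero solution stays in it during an
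interval of positive length, so \eqref{eq:Im} holds too. Thus all the assumptions of
Theorem~\ref{thm:backward} are met, except that $c_*=\cu$. However, no non-zero solution decays,
so there is no stable space of dimension $1$.

\subsection{The case $\cs=\cu$}
Let $X=\bR^2$ with the norm $|x|+|y|$, and let $I_n^-(x,y):=|x|$ and $I_n^+(x,y):=|y|$.
Then $K=c_1=c_2=1$, and the last inequality in \eqref{eq:forward} says just that $\cs<\cu$.
Take instead $\cs=\cu=1$. Given $0<a<b$, choose $\kappa_n\in(0,1)$ with $\kappa_n\to1$, and
consider \eqref{eq:intro} with
\[
B_n(x,y):=b\,\frac{y-\kappa_nx}{1-\kappa_n}\,(\kappa_n,1).
\]
If $|y|\geq|x|$, then $|y-\kappa_nx|\geq(1-\kappa_n)|y|$, which gives \eqref{eq:Ip}.
The range of $B_n$ meets $\Vs(1,n+1)$ only at $0$, which gives \eqref{eq:Im}.
The line $\bR(0,1)$ lies in $\Vu(1,0)$, and the solution starting at $(0,1)$ grows at least like $b^n$.

In a dichotomy with values $a$ and $b$, the space $\Xu(n)$, $n\geq1$, would therefore be non-zero
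and contained in the range of $B_{n-1}$, while $\Xs(n)$ would contain $\ker B_n$. This forces
$\Xu(n)=\bR(\kappa_{n-1},1)$ and $\Xs(n)=\bR(1,\kappa_n)$. The angle between these lines tends to
zero, so the projections are not uniformly bounded.

\end{document}
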